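\documentclass[preprint,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[compress]{cite}

\def\eq#1{{Eq.~(\ref{#1})}}
\newcommand{\LL}{Lanczos-Lovelock}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Counting the Atoms of Space Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Padmanabhan obtained the heat density of Einstein's gravity from a distribution function for the atoms of space, defined by the area measure of a spacetime with a zero-point length $L_0$. His result holds to leading order in $L_0$. I show that it cannot be made exact: taken in full, his distribution function allows only vacuum spacetimes of constant curvature in the classical limit. Realizing the zero-point length as a thickness of spacetime removes the obstruction. The resulting area measure is \textit{exactly} a \LL\ heat density, in every dimension and directly in Lorentzian signature. In four dimensions it gives Einstein's equation with no corrections. The outcome is also unique: every way of weighting the atoms by their intervals, up to second derivatives, which gives an intrinsic answer leads to a \LL\ model. Finally, the same atoms, counted around a horizon, give the Jacobson-Myers entropy of the resulting theory, including the factor $1/4$, with no further adjustment.
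\end{abstract}

\section{What a thin layer of gas knows}

Take a closed surface in ordinary space and confine a gas of number density $\rho$ to within a small distance $L$ of it. How many atoms are there? If $\kappa_1,\kappa_2$ are the principal curvatures, the area element at height $y$ is $(1-y\kappa_1)(1-y\kappa_2)dA$, and so
\begin{equation}
\mathcal N=\rho\int dA\int_{-L}^{L}dy\,(1-y\kappa_1)(1-y\kappa_2)=2\rho L\int dA\left(1+\frac16L^2R\right)
\label{layer}
\end{equation}
where $R=2\kappa_1\kappa_2$ is the scalar curvature. This elementary formula has two special features. It involves only the \textit{intrinsic} geometry, so that bending the surface leaves the count unchanged. And it \textit{terminates}: there are no terms of higher order in $L$. Weyl showed that both features persist in all dimensions \cite{weyl}. I will argue that they are just what the kinetic theory of spacetime needs.

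Let me recall where that theory stands. In the thermodynamic approach \cite{pp,source} one extremizes the total heat density $\mathcal H_g(x,n)+T_{ab}n^an^b$ with respect to a vector $n^a$ of fixed norm, and demands that \textit{every} $n^a$ be an extremum. A suitable $\mathcal H_g$ gives the \LL\ field equations, with the cosmological constant as an integration constant. The central step of Ref.~\cite{source} (see also \cite{dist,atoms}) was to obtain $\mathcal H_g$ from a distribution function for the atoms of space. The geodesic interval $\sigma^2$ is replaced by $\sigma^2+L_0^2$ by means of a bitensor called the qmetric \cite{qmetric}. The area measure which this assigns to an event of a Euclidean spacetime is
\begin{equation}
f_q(x,n)=1-\frac16L_0^2R_{ab}n^an^b+\cdots
\label{fq}
\end{equation}
The construction has since been extended to null separations \cite{pesci}; a recent review is Ref.~\cite{review}. As far as I am aware, the field equations have always been extracted from the leading curvature term, which is $R_{ab}n^an^b$ in every dimension. This leaves four questions, and I will answer each of them:
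\begin{itemize}
\item Are the omitted terms in \eq{fq} harmless? They are not. If they are kept, even the Schwarzschild geometry is lost (Result 1).
\item Is there a distribution function which works exactly, and which gives the \LL\ models that the macroscopic theory allows? There is, and it is the density of a definite set of points (Result 2).
\item Would a different way of counting have led to a different kind of gravity? Within a wide class, it would not (Result 3).
\item Do the atoms which give the field equations also give the entropy of horizons? They do, with exactly the right coefficient (Result 4).
\end{itemize}

Several of the tools are borrowed. Labbi \cite{labbi} pointed out that Weyl's invariants are the \LL\ Lagrangians. Willison \cite{willison} extended Weyl's formula to Minkowski space and used the volume of a tube as a gravitational \textit{action}, and Alvarez and Haddad \cite{alvarez} did the same with general radial profiles. The algebra behind Results 2 and 4 is Weyl's. What I add is the direction-dependent count which serves as the distribution function, the proof of its uniqueness, the identity between the horizon count and the entropy, and the obstruction which makes a new count necessary.

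Throughout, the spacetime dimension is $D\ge4$, the signature is mostly plus, $\hbar=c=k_B=1$ and Newton's constant is $L_P^{D-2}$.

\section{Why is the qmetric not enough?}

The full form of $f_q$ is easy to find. The area element of an equi-geodesic surface in the background is $\sigma^{D-1}\Delta^{-1}\sqrt{h_\Omega}$, where $\Delta$ is the Van Vleck determinant. The qmetric multiplies it by $(\Delta/\Delta_S)(S/\sigma^2)^{(D-1)/2}$, where $S$ is the modified interval and $\Delta_S$ is evaluated at the distance $\sqrt S$ along the same geodesic \cite{qmetric,source}. Letting $\sigma\to0$, so that $S\to L_0^2$, and dividing by the flat value, we get
\begin{equation}
f_q(x,n)=\frac{1}{\Delta\big(x,\exp_x(L_0n)\big)}
\label{fqexact}
\end{equation}
This makes sense in a Lorentzian spacetime for $n^2=\epsilon$, where $\epsilon$ is $1$, $-1$ or $0$. (In the null case $L_0$ is an affine distance \cite{pesci}.)

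The right hand side is $\det[J(L_0)/L_0]$, where the Jacobi matrix obeys $J''=-EJ$ in a parallel frame, with $J(0)=0$, $J'(0)=1$ and $E^a{}_b=R^a{}_{cbd}n^cn^d$. Solving by a power series gives
\begin{equation}
\frac{J}{L_0}=1-\frac{L_0^2}{6}E-\frac{L_0^3}{12}E'+L_0^4\left(\frac{E^2}{120}-\frac{E''}{40}\right)+O(L_0^5)
\end{equation}
Writing $\mathcal E=\tr E=R_{ab}n^an^b$, we obtain the standard expansion \cite{gray} $\ln f_q=L_0^2P_2+L_0^3P_3+L_0^4P_4+O(L_0^5)$, with
\begin{equation}
P_2=-\frac{\mathcal E}{6};\qquad P_3=-\frac{\mathcal E'}{12};\qquad P_4=-\frac{\mathcal E''}{40}-\frac{\tr E^2}{180}
\label{pj}
\end{equation}
Each $P_j$ is a homogeneous polynomial of degree $j$ in $n^a$.

In vacuum, the extremum principle demands that $f_q$ be independent of $n^a$. One might expect the higher terms merely to add small corrections to each solution of Einstein's equation. In fact:
\begin{itemize}
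\item[$\blacktriangleright$] \textbf{Result 1.} Let the Lorentzian metrics $g_i$ converge to a Lorentzian metric $g$, with all derivatives, on compact sets. Suppose that $g_i$ satisfies the vacuum extremum principle for \eq{fqexact} with zero-point length $L_i>0$, where $L_i\to0$. Then $g$ has constant curvature.
\end{itemize}

To prove this, fix an event and choose $g_i$-orthonormal frames there which converge. Let $U$ be a small open piece of the quadric $n^2=\epsilon$, away from $n=0$. The remainder in the expansion is uniform in $i$ and in $n\in U$.

Since $\ln f_q$ is constant on $U$, dividing it by $L_i^2$ shows that $P_2[g_i]$ differs from a constant by $O(L_i)$. Dividing it by $L_i^4$ shows that $P_4[g_i]$ differs by $O(L_i)$ from a polynomial of degree at most three. The polynomials of bounded degree form a finite dimensional space of functions on $U$, which is closed under uniform limits. So, for $j=2$ and $j=4$, $P_j[g]$ agrees on $U$ with a polynomial of degree less than $j$. The quadric being irreducible, the difference is divisible by $n^2-\epsilon$. Comparing the terms of highest degree, $P_j[g]$ is divisible by $n^2$. Hence
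\begin{equation}
P_2[g](\ell)=P_4[g](\ell)=0\qquad\text{for every null }\ell^a
\end{equation}

The first condition says that $R_{ab}\propto g_{ab}$ at every event. Then $\mathcal E$ vanishes along every null geodesic, so that $\mathcal E''=0$, and the second condition becomes
\begin{equation}
0=\tr E^2=\sum_{A,B}\left(C_{acbd}\,e_A^a\ell^ce_B^b\ell^d\right)^2
\label{squares}
\end{equation}
where $C_{abcd}$ is the Weyl tensor and the $e_A$ are $D-2$ orthonormal spacelike vectors orthogonal to $\ell$. Every term of the sum must vanish, for every $\ell$. The Weyl tensors with this property form a Lorentz invariant subspace, which is a proper one because it excludes that of a plane wave. Since the Weyl representation is irreducible, $C_{abcd}=0$. An Einstein space with zero Weyl tensor has constant curvature, which completes the proof.\footnote{The last step is the argument by which Lichnerowicz and Walker \cite{lw} showed that Lorentzian harmonic spaces have constant curvature. In $D=4$, the sum in \eq{squares} is proportional to the Bel-Robinson tensor contracted four times with $\ell$. Its appearance in areas is known \cite{br}, and its role in thermodynamic derivations is discussed in Ref.~\cite{al}.}

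The reason for the failure is simple. A correction to the metric can compensate terms of low degree in $n^a$, but nothing can compensate the quartic one. The leading term of \eq{fq} is correct, but it cannot be promoted to an exact principle without losing black holes and gravitational waves. We need to bring in the zero-point length in another way.

\section{An exact distribution function for the atoms of space}

The form $\sigma^2+L_0^2$ suggests such a way: it is the squared distance from a point displaced by $L_0$ in a \textit{perpendicular} direction. (For a related origin of the zero-point length in extra dimensions, see \cite{fsp}.) Let us therefore give spacetime a thickness.

Embed a region of spacetime isometrically, by $x\mapsto X(x)$, in a Minkowski space of dimension $N=D+k$. This can be done for any globally hyperbolic region, once $N$ exceeds a number depending only on $D$ \cite{ms}. In the Euclidean sector we use a Euclidean space and Nash's theorem \cite{nash}. In either case the $k$ normal directions are spacelike. With an orthonormal basis $e_\alpha$ for them, we have $\nabla_a\nabla_bX=K^\alpha_{ab}e_\alpha$ and the Gauss equation
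\begin{equation}
R_{abcd}=\sum_\alpha\left(K^\alpha_{ac}K^\alpha_{bd}-K^\alpha_{ad}K^\alpha_{bc}\right)
\label{gauss}
\end{equation}
The embedding is far from unique, and we will have to see that it drops out.

Now scatter points in the flat space at random, with uniform density $\rho$. (As in causal set theory \cite{blms}, this introduces no preferred frame.) A point at $Z=X(x)+y$, with $y$ normal to spacetime at $x$, will be called an \textit{atom belonging to the event $x$} if $|y|\le L_0$. More generally, we can count it with a weight $w(|y|)\ge0$ which vanishes for $|y|>L_0$. The profile will enter only through the numbers
\begin{equation}
W_j\equiv\rho\int_{\mathbb R^j}d^jy\;w(|y|)
\end{equation}
which I take to be finite and non-zero.

The interval between the atom and a neighbouring event, with normal coordinates $\xi^a$ about $x$, is
\begin{equation}
S_y(\xi)\equiv\big(X(\xi)-Z\big)^2=|y|^2+M_{ab}\,\xi^a\xi^b+O(\xi^3);\qquad M_{ab}\equiv g_{ab}-y_\alpha K^\alpha_{ab}
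\label{interval}
\end{equation}
Averaging over the direction of $y$ gives $\sigma^2+|y|^2$ at short distances, as we wanted. The same matrix $M$ governs the measures. The tangential part of $\partial_ay$ is $-y_\alpha K^{\alpha\,b}_a\partial_bX$, so the displacement by $y$ acts on tangent vectors through $M^a{}_b$. It therefore multiplies volume elements by $\det M$ and acts on directed area elements through the adjugate matrix $\adj M$.

As in Ref.~\cite{source}, we take the distribution function to be the area measure:
\begin{equation}
f(x,n)\equiv\rho\int d^ky\;w(|y|)\;n_a(\adj M)^a{}_b\,n^b
\label{fdef}
\end{equation}
It is easy to say what this counts. Take a hypersurface element $d\Sigma$ with unit normal $n^a$, together with all its displaced copies, and translate the whole rigidly along $n^a$ by $ds$. The volume swept by the copies in $d^ky$ is $d^ky\,d\Sigma\,ds$ times the minor of $M$ in the subspace orthogonal to $n^a$. So the mean number of atoms swept is $n^2f\,d\Sigma\,ds$.\footnote{This is a literal count when $L_0$ is small compared with the radii of extrinsic curvature, in the frame of $n^a$, and the layer does not overlap itself. Otherwise the atoms are counted with the sign of the Jacobian. All the identities below hold in either case.} Moreover, \eq{fdef} is defined for null vectors as it stands, without any continuation from the Euclidean sector.

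To state its value, let
\begin{align}
\mathcal L_m&=\frac1{2^m}\,\delta^{c_1d_1\ldots c_md_m}_{e_1f_1\ldots e_mf_m}R^{e_1f_1}_{c_1d_1}\cdots R^{e_mf_m}_{c_md_m}\\
G^{(m)a}{}_b&=-\frac1{2^{m+1}}\,\delta^{a\,c_1d_1\ldots c_md_m}_{b\,e_1f_1\ldots e_mf_m}R^{e_1f_1}_{c_1d_1}\cdots R^{e_mf_m}_{c_md_m}
\end{align}
be the \LL\ scalars and tensors, where $\delta$ is the determinant of Kronecker deltas. Thus $\mathcal L_0=1$, $\mathcal L_1=R$, $G^{(0)}_{ab}=-g_{ab}/2$ and $G^{(1)}_{ab}$ is the Einstein tensor. Each $G^{(m)}_{ab}$ is symmetric and divergence-free, and vanishes identically if $2m\ge D$ \cite{lovelock}.
\begin{itemize}
\item[$\blacktriangleright$] \textbf{Result 2.} For every spacetime, embedding, profile and vector $n^a$,
\begin{equation}
f(x,n)=a_0\,n^2-2\sum_{1\le m<D/2}a_m\,G^{(m)}_{ab}n^an^b;\qquad a_m\equiv\frac{W_{k+2m}}{(4\pi)^m\,m!}
\label{main}
\end{equation}
\end{itemize}

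The derivation is short. With $K_y\equiv y_\alpha K^\alpha$, the expansion in minors reads
\begin{equation}
(\adj M)^a{}_b=\sum_{j=0}^{D-1}\frac{(-1)^j}{j!}\,\delta^{a\,c_1\ldots c_j}_{b\,d_1\ldots d_j}(K_y)^{d_1}_{c_1}\cdots(K_y)^{d_j}_{c_j}
\label{minors}
\end{equation}
The odd terms integrate to zero. For the even ones we need
\begin{equation}
\rho\int d^ky\;w(|y|)\,y_{\alpha_1}\cdots y_{\alpha_{2m}}=\frac{W_{k+2m}}{(2\pi)^m}\sum_{\rm pairings}\delta_{\alpha\alpha}\cdots\delta_{\alpha\alpha}
\label{wick}
\end{equation}
where the sum runs over the ways of pairing the $2m$ indices. Both sides depend on $w$ only through the factor $\int dr\,r^{k+2m-1}w(r)$. So it is enough to check \eq{wick} for $w=e^{-r^2/2}$, for which it is Wick's theorem.

There are $(2m)!/(2^mm!)$ pairings, and all of them contribute equally to \eq{minors}. Inside the antisymmetric $\delta$, each pair $\sum_\alpha K^{\alpha e}_cK^{\alpha f}_d$ can be replaced by $R^{ef}_{cd}/2$, by \eq{gauss}. The term $j=2m$ therefore contributes
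\begin{equation}
\frac{1}{(2m)!}\cdot\frac{(2m)!}{2^mm!}\cdot\frac{W_{k+2m}}{(2\pi)^m}\cdot\left(-2G^{(m)a}{}_b\right)=-2a_mG^{(m)a}{}_b
\end{equation}
which proves \eq{main}. The same steps, applied to $\det M$ for a submanifold of any dimension and of codimension $p$, give Weyl's formula
\begin{equation}
\rho\int d^py\;w(|y|)\det M=\sum_m\frac{W_{p+2m}}{(4\pi)^m\,m!}\,\mathcal L_m
\label{weylf}
\end{equation}
which we will need later.

We can now use $f$ as the gravitational heat density. Every $n^a$ of a given norm is an extremum of $f+T_{ab}n^an^b$ if and only if this quadratic form equals $\lambda(x)\,n^2$ for some function $\lambda$. Taking the divergence, with $\nabla_aT^{ab}=0$, shows that $\lambda$ is a constant. So the principle is equivalent to
\begin{equation}
2\sum_{m\ge1}a_mG^{(m)}_{ab}=T_{ab}+(\text{constant})\,g_{ab};\qquad 2a_1=\frac{W_{k+2}}{2\pi}\equiv\frac1{8\pi L_P^{D-2}}
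\label{fe}
\end{equation}
where the last equality defines $L_P$. \textit{These are the full, nonlinear \LL\ equations, obtained with no expansion in $L_0$.} Gravity is attractive because $W_{k+2}$, being a number of atoms per unit area, is positive. The large term $a_0$, which is a huge cosmological constant when the tube volume is used as an action \cite{willison}, is absorbed into the integration constant.

In $D=4$ the sum in \eq{main} has a single term. If we put one atom in each Planck four-volume, $a_0=L_P^{-4}$, then
\begin{equation}
L_P^4\,f(x,n)=n^2-\frac{L_P^2}{8\pi}\,G_{ab}n^an^b\qquad\text{(exactly)}
\label{four}
\end{equation}
For $w=1$, this choice corresponds to $L_0^2=(k+2)L_P^2/8\pi$. For Euclidean unit vectors, \eq{four} is the distribution function of Ref.~\cite{source}, up to a term independent of direction. The difference is that nothing has been omitted. Every solution of Einstein's equation satisfies the principle at finite $L_0$, in contrast with Result 1.

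In higher dimensions the counting constrains the couplings. Let $\langle\cdots\rangle$ be the average over $\mathbb R^k$ with weight $w$. Taking traces in \eq{wick} gives
\begin{equation}
\langle|y|^{2m}\rangle=2^m\,m!\;k(k+2)\cdots(k+2m-2)\,\frac{a_m}{a_0}
\end{equation}
Positivity and the Cauchy-Schwarz inequality then imply, for $m\ge1$,
\begin{equation}
a_m>0;\qquad a_{m-1}\,a_{m+1}\ge\frac{m}{m+1}\,\frac{k+2m-2}{k+2m}\,a_m^2
\label{bounds}
\end{equation}
So the Gauss-Bonnet coupling is positive and cannot be switched off. \textit{The theory is exactly Einstein's in $D=4$ and in no higher dimension.} If one allows weights of either sign, the finitely many moments which appear can be chosen freely, and every \LL\ model is obtained.

The extra dimensions are a convenient way of making $f$ a count, but the formula does not depend on them. Let $\phi$ be a field on spacetime whose averages obey Wick's theorem, with a two-point function $C(\sigma^2)$. A zero-point length makes $C$ smooth at the origin, as in $C\propto(\sigma^2+L_0^2)^{-1}$. Then $\langle\phi_{;a}\phi_{;b}\rangle=c\,g_{ab}$ with $c=-2C'(0)$. One derivative of this relation gives $\langle\phi_{;ac}\phi_{;b}\rangle=0$, and a second gives $\langle\phi_{;ac}\phi_{;bd}\rangle=-\langle\phi_{;acd}\phi_{;b}\rangle$. The Ricci identity now yields
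\begin{equation}
\langle\phi_{;ac}\phi_{;bd}-\phi_{;ad}\phi_{;bc}\rangle=c\,R_{abcd}
\end{equation}
a relation familiar in the theory of random fields \cite{ta}. This plays the role of \eq{gauss}. With $M_{ab}=g_{ab}-s\,\phi_{;ab}$ for a constant $s$, the steps above show that $\langle n_a(\adj M)^a{}_bn^b\rangle$ is again given by \eq{main}, with $a_m=(s^2c/2)^m/m!$.

\section{Could we have counted differently?}

One could object that the adjugate was chosen in \eq{fdef} because it gives the desired answer. So let us allow each atom to carry \textit{any} weight built from its interval $S_y$, the first two derivatives of $S_y$ at $x$, and a direction $n^a$. By \eq{interval}, this means considering
\begin{equation}
F(x,n)=\int_{|y|\le L_0}d^ky\;\Phi\big(K_y,|y|,n\big)
\label{general}
\end{equation}
Here $n^a$ is a unit timelike vector, or a unit vector in the Euclidean sector. The function $\Phi$ is a scalar under the full Lorentz (or orthogonal) group, and it is continuous together with its first two derivatives in $K_y$. We do not assume that it is polynomial in $K_y$ or quadratic in $n^a$, and we assume no conservation law. We ask only that the count be a property of spacetime itself.
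\begin{itemize}
\item[$\blacktriangleright$] \textbf{Result 3.} Let $k\ge2$. The count $F$ is independent of the isometric embedding, for every spacetime, if and only if there are constants $\alpha_m,\beta_m$ such that
\begin{equation}
F(x,n)=\sum_m\left(\alpha_m\,G^{(m)}_{ab}n^an^b+\beta_m\,\mathcal L_m\right)
\label{unique}
\end{equation}
\end{itemize}
The expression in \eq{unique} is obviously intrinsic. The converse takes three steps.

\textit{(a) Removing the radial integral.} Fix $n^a$, and let $\Psi(K)$ be the part of $\int_0^{L_0}dr\,r^{k-1}\Phi(rK,r,n)$ which is even in $K$. Then
\begin{equation}
F=\int_{S^{k-1}}d\nu\;\Psi(\nu_\alpha K^\alpha)
\label{sphere}
\end{equation}
since the odd part cancels between $\nu$ and $-\nu$.

\textit{(b) Rolling up spacetime.} Given any symmetric $K_{ab}$, consider the hypersurface $z=\frac12K_{ab}x^ax^b$ near the origin of a flat space of dimension $D+1$. Choose a unit spacelike vector $v$ tangent to it at the origin. Roll the flat space into a cylinder, by replacing the coordinate $q=v_ax^a$ with the pair $\big(t^{-1}\sin tq,\ t^{-1}(1-\cos tq)\big)$. This changes no intrinsic distance. At the origin we now have $K^1=K$ and $K^2=t\,v\otimes v$, with all the other $K^\alpha$ zero. Hence
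\begin{equation}
\int_{S^{k-1}}d\nu\;\Psi(\nu_1K+t\,\nu_2\,v\otimes v)\quad\text{is independent of }t
\end{equation}
Differentiate twice at $t=0$ and replace $K$ by $sK$. Let $\psi(s)$ be the second derivative of $\Psi$ in the direction $v\otimes v$, evaluated at $sK$; it is continuous and even. We get $\int d\nu\,\nu_2^2\,\psi(s\nu_1)=0$.

On the sphere, $\nu_1$ has density proportional to $(1-\nu_1^2)^{(k-3)/2}$, and the mean of $\nu_2^2$ at fixed $\nu_1$ is $(1-\nu_1^2)/(k-1)$. So
\begin{equation}
\int_0^sdu\,(s^2-u^2)^{(k-1)/2}\,\psi(u)=0\qquad\text{for all }s>0
\end{equation}
In the variables $u^2$ and $s^2$, this is the vanishing of an Abel (Riemann-Liouville) integral of order $(k+1)/2$. That transform is injective, so $\psi=0$. We conclude that
\begin{equation}
\frac{d^2}{dt^2}\,\Psi(K+t\,v\otimes v)=0
\label{rankone}
\end{equation}
for all $K$ and all spacelike $v$. At $t=0$ the left hand side is a polynomial in $v$, so the result holds for \textit{all} $v$.

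\textit{(c) Solving \eq{rankone}.} Conditions of this kind are known from the theory of null Lagrangians \cite{bco}, but a direct argument is quick. The symmetric matrices have a basis of elements of the form $v\otimes v$, and $\Psi$ is affine in each of the corresponding coordinates. So $\Psi$ is a polynomial, and each of its homogeneous parts $\Psi_j$ satisfies \eq{rankone} separately.

Use an orthonormal frame containing $n$, and treat $K_{ab}$ as an ordinary real symmetric matrix. For the rest of this step, orthogonality refers to the Euclidean product of components. Write $K=\sum_i\lambda_i\,v_i\otimes v_i$ with orthonormal $v_i$. Since $\Psi_j$ is affine in each $\lambda_i$ and homogeneous of degree $j$,
\begin{equation}
\Psi_j(K)=\sum_{|I|=j}\Big(\prod_{i\in I}\lambda_i\Big)\,\Psi_j(\Pi_I);\qquad \Pi_I\equiv\sum_{i\in I}v_i\otimes v_i
\label{proj}
\end{equation}
Thus $\Psi_j$ vanishes on matrices of rank less than $j$, and is determined by its values on projectors of rank $j$. In particular, it is zero for $j>D$, a multiple of $\det K$ for $j=D$, and a constant for $j=0$.

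For $1\le j\le D-1$, any projector of rank $j$ can be written as $\Pi=\Pi_0+v\otimes v$ with $v=e\cos\theta+n\sin\theta$. Here $\Pi_0$ is a projector of rank $j-1$, $e$ is a unit vector, and $n$, $e$ and the range of $\Pi_0$ are mutually orthogonal. The group $O(D-1)$ which fixes $n$ leaves $\Psi_j$ invariant, so $\Psi_j(\Pi)$ depends only on $\theta$. By \eq{rankone} and $\Psi_j(\Pi_0)=0$, it equals the derivative of $\Psi_j$ at $\Pi_0$ in the direction $v\otimes v$, which is a quadratic form in $v$. The reflection $e\to-e$ removes the cross term, leaving
\begin{equation}
\Psi_j(\Pi)=A_j\cos^2\theta+B_j\sin^2\theta
\end{equation}
There are therefore at most two independent solutions of degree $j$.

We already know two: the terms of degree $j$ in $\det(1-K)$ and in $n_a[\adj(1-K)]^a{}_bn^b$. They are invariant, and they satisfy \eq{rankone} because minors are affine under a change of rank one. They are independent because the second vanishes at $\theta=\pi/2$, while the first does not, and neither vanishes at $\theta=0$. So $\Psi$ is a linear combination of such terms, with $j=2m$ even. By the computation in the last section, their integrals in \eq{sphere} are multiples of $\mathcal L_m$ and $G^{(m)}_{ab}n^an^b$. This proves \eq{unique}. The same computation shows that all values of $\alpha_m$ and $\beta_m$ occur.

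The terms $\beta_m\mathcal L_m$ do not depend on $n^a$ and drop out of the extremum principle. So \textit{every intrinsic count of the form in \eq{general} leads to a \LL\ model.} In $D=4$, any such count which depends on direction at all leads to Einstein's equation. The quadratic dependence on $n^a$, which is an ansatz in the macroscopic theory and a truncation in \eq{fq}, has now been derived.

This differs from Lovelock's theorem \cite{lovelock}, which starts from a divergence-free tensor of rank two. Here the existence of such a tensor is the conclusion. The closest result I know is that of Fu and Wannerer \cite{fw}. Within a family of curvature measures built polynomially from the curvature and connection forms, they show that those invariant under isometric immersions are the Lipschitz-Killing ones, which correspond to the $\mathcal L_m$.

\section{The atoms of a horizon}

So far $f$ has only been asked to produce the field equations. But these equations carry a horizon entropy of their own, and a microscopic picture ought to account for it. Jacobson and Myers \cite{jm} showed that, for the Lagrangian $\sum_ma_m\mathcal L_m$, whose field equations are \eq{fe}, the first law for stationary black holes holds with the Hawking temperature and the entropy
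\begin{equation}
S_{\rm JM}=4\pi\sum_{m\ge1}m\,a_m\int_Hd^{D-2}x\,\sqrt\gamma\;\mathcal L_{m-1}[\gamma]
\label{sjm}
\end{equation}
Here $H$ is a compact cross-section of the horizon and $\gamma$ is its metric. The $a_m$ have already been fixed by \eq{main}, so there is nothing left to adjust.

In the Euclidean sector a horizon becomes a surface $H$ of codimension two in spacetime, and hence of codimension $k+2$ in the flat space $\mathbb R^N$. Let $\mathcal N[H]$ be the mean number of atoms within the distance $L_0$ of $H$, counted with the \textit{same} density $\rho$ and the \textit{same} profile $w$. By \eq{weylf}, this depends only on $\gamma$. So it can be defined for a cross-section of any horizon, using any isometric embedding of that cross-section in $\mathbb R^N$, even if the spacetime has no Euclidean section.
\begin{itemize}
\item[$\blacktriangleright$] \textbf{Result 4.} For every $D$, $k$ and profile $w$, the number of atoms of a horizon is its entropy: $\mathcal N[H]=S_{\rm JM}$.
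\end{itemize}
Indeed, \eq{weylf} with $p=k+2$ gives
\begin{equation}
\mathcal N[H]=\sum_{m\ge1}\frac{W_{k+2m}}{(4\pi)^{m-1}(m-1)!}\int_Hd^{D-2}x\,\sqrt\gamma\;\mathcal L_{m-1}[\gamma]
\end{equation}
and the coefficient is $4\pi m\,a_m$, by the definition of $a_m$ in \eq{main}. The two extra normal directions of the horizon shift the moments by exactly the one step which relates a Lagrangian to its entropy.

In $D=4$, using $\int\sqrt\gamma\,\mathcal L_1\,d^2x=4\pi\chi$ and \eq{fe}, we find
\begin{equation}
\mathcal N[H]=\frac{A}{4L_P^2}+W_{k+4}\,\chi(H)
\label{bh}
\end{equation}
where $A$ is the area and $\chi$ is the Euler characteristic. The second term is a topological constant which does not affect the first law. In the first term, $L_P$ is the constant which appears in the \textit{field equations}. Thus the ratio of the $1/4$ in the entropy to the $1/8\pi$ in Einstein's equation is an output of the counting. Giving each atom a different overall weight would rescale both and leave the ratio unchanged.

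All this can be checked by hand for Euclidean de Sitter space, which is a four-sphere of radius $b$ in $\mathbb R^5$. With $k=1$ and $w=1$,
\begin{equation}
f=\rho\int_{-L_0}^{L_0}dy\,\Big(1+\frac yb\Big)^3=2\rho L_0+\frac{2\rho L_0^3}{b^2}
\end{equation}
Since $G_{ab}n^an^b=-3/b^2$, we read off $1/(8\pi L_P^2)=2\rho L_0^3/3$. The horizon is a two-sphere of radius $b$ with three normal directions, of which one is radial. So
\begin{equation}
\mathcal N[H]=\rho\int_{|y|\le L_0}d^3y\;4\pi(b+y_1)^2=\frac{4\pi}3\rho L_0^3\,A+\frac{16\pi^2}{15}\rho L_0^5
\end{equation}
The coefficient of $A$ is $1/(4L_P^2)$, and the constant is $2W_5$, in agreement with \eq{bh}.

\section{Outlook}

Two assumptions were used. (a) The dynamics follows from the extremum principle of Refs.~\cite{pp,source}, in which matter enters through $T_{ab}n^an^b$. (b) The zero-point length is a thickness of spacetime, within which the atoms are uniformly distributed. The second replaces the qmetric area measure, and Result 1 shows that some replacement is needed if the principle is to be exact. From these we obtained a distribution function which is exactly the \LL\ heat density, a proof that no other intrinsic count of the same kind gives anything else, and the horizon entropy as the number of the same atoms.

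Several things have \textit{not} been achieved. First, the atoms have been counted but not given a dynamics. The extremum principle remains a postulate, and Result 4 is an identity between a mean number and the entropy, not an enumeration of quantum states. A theory of the atoms should determine $\rho$ and $w$. In four dimensions, the field equations and the first law see them only through $L_P$.

Second, Result 3 concerns weights which depend on the interval up to its second derivatives. Higher derivatives allow other intrinsic quantities, and I have not classified them.

Finally, the cosmological constant appears here only as an integration constant, and nothing above tests the numerical value proposed in Ref.~\cite{source}. That proposal uses the number of degrees of freedom on a sphere of Planck size. For such a sphere the topological term in \eq{bh} need not be negligible compared with the area term, and it would be interesting to see how it affects the argument.

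\end{document}
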